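\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{{\bf Computable filters from a single kernel identity, with applications to sampled diffusions.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Markov chain $(x_n)$ seen only through conditionally independent observations $(y_n)$. Chaleyat-Maurel and Genon-Catalot gave conditions under which the filters of $(x_n)$ remain in a class of countable, or finite, mixtures. We derive their theorem from one identity on nonnegative kernels, which covers updating and prediction together. We then give short verifications of the conditions for all their models. For the radial Ornstein-Uhlenbeck signal, the prediction step reduces to the binomial expansion of a Laplace transform. No Bessel series, combinatorial lemma, reversibility or dual process is needed.
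\end{abstract}

\noindent {\bf Running title:} A short proof for computable filters.

\section{Introduction}

Let $(x_n, n\ge 0)$ be a hidden Markov chain. Suppose that, conditionally on this chain, the observations $(y_n, n\ge 0)$ are independent, the law of $y_n$ being determined by $x_n$. The laws of $x_n$ and of $x_{n+1}$ given $y_0,\ldots,y_n$ are obtained by alternating two operators, updating and prediction. One looks for classes of distributions that both operators preserve.

Extending the model of Genon-Catalot and Kessler (2004), Chaleyat-Maurel and Genon-Catalot (2006) proposed classes of mixtures $\sum_i\alpha_i\nu^i_\theta$ whose components share the parameter $\theta$. We refer to their paper as [CG] and use the numbering of its arXiv version. Its main result, Theorem 2.1, states that the class is preserved as soon as the components behave well, and that finite mixtures stay finite under one more condition. The proof treats the two operators separately and inverts two maps on the labels $i$. The shortest later arguments known to us are those of Papaspiliopoulos and Ruggiero (2014, Proposition 2.3) and Kon Kam King {\em et al.} (2024, Section 2). They use two mixture formulae, one for each operator, and then rearrange the weights in each.

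Here we normalize last. Before normalization, both operators are nonnegative kernels, both hypotheses take the same form, and one identity gives the whole theorem. The earlier proofs are already short and rest on the same linearity, so the gain at this stage is modest: one argument replaces two, and no labels have to be tracked.

The larger gain is in checking the hypotheses, which is where the length of [CG] lies. For the radial Ornstein-Uhlenbeck signal, [CG] expands the transition density in a Bessel series and resums it by means of a polynomial identity, proved by induction (Proposition 4.4 and Lemma 4.1 there). Papaspiliopoulos and Ruggiero (2014) treat the squared signal by duality. They use reversibility, identify a dual process from the generator, and compute the transition probabilities of an inhomogeneous death process; some parameter ranges call for a separate discussion. We replace either route by one line of algebra on a Laplace transform, valid for all parameters. The transform itself is derived from the stochastic differential equation.

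The tools are classical. Unnormalized recursions are standard in filtering (see Capp\'e {\em et al.} (2005)), and identity (\ref{gen}) below is an intertwining relation of the kind used by Rogers and Pitman (1981). The Laplace transform of the square-root diffusion goes back to Feller (1951). The closest uses of it that we know are the following. Leijdekker and Spreij (2011) filter a square-root intensity from a continuously observed Cox process through the conditional moment generating function, and recognize a finite Gamma mixture; see also Frey {\em et al.} (2007). Miclo and Patie (2019) intertwine squared Bessel and birth-death semigroups through Poisson and Gamma kernels. One of their proofs uses Laplace transforms, and they relate changes of scale to binomial thinning. The filtering formulae below are those of [CG]. What we contribute is a shorter way to reach them.

Section \ref{main} contains the theorem and its proof. Section \ref{kalman} deals with the Kalman model and Section \ref{radial} with the radial Ornstein-Uhlenbeck signal. The other observation schemes of [CG] follow in Section \ref{other}, and Section \ref{concl} gathers a few remarks. The Appendix contains the only use of stochastic calculus.

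\section{Mixtures preserved by the filter.}\label{main}

\subsection{The two operators.}

The signal takes values in a measurable space ${\cal X}$ and has transition kernel $P$. Given $x_n=x$, the observation $y_n$ has density $f_x(y)$ with respect to a fixed measure on a space ${\cal Y}$. For a measure $\nu$ and a nonnegative kernel $K$ on ${\cal X}$, write $\nu K=\int\nu(dx)K(x,\cdot)$. For a probability $\nu$, set
\begin{equation}\label{ops}
p_\nu(y)=\int f_x(y)\,\nu(dx),\qquad
\varphi_y(\nu)(dx)=\frac{f_x(y)\,\nu(dx)}{p_\nu(y)},\qquad
\psi(\nu)=\nu P .
\end{equation}
The update $\varphi_y(\nu)$ is a probability exactly when $0<p_\nu(y)<\infty$. Starting from the law of $x_0$ and applying $\varphi_{y_0},\psi,\varphi_{y_1},\psi,\ldots$ in turn produces the exact and the prediction filters. The likelihood is the product of the successive denominators.

\subsection{The conditions and the theorem.}

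Let $\nu^i_\theta$, $i\in\N$, $\theta\in\Theta$, be probabilities on ${\cal X}$. For any sequence $c=(c_i)$ of nonnegative numbers, put
$$
\nu_{\theta,c}=\sum_{i\ge0}c_i\,\nu^i_\theta .
$$
This measure has mass $\sum_i c_i$. Let $S$ be the set of such sequences with sum $1$, and let $e_i\in S$ be the $i$-th unit sequence. Define
$$
\bar{\cal F}=\{\nu_{\theta,\alpha}:\theta\in\Theta,\ \alpha\in S\},\qquad
\bar{\cal F}_f=\{\nu_{\theta,\alpha}:\theta\in\Theta,\ \alpha\in S \mbox{ with finite support}\}.
$$
The conditions are required for all $i$, $\theta$ and $y$.
\begin{itemize}
\item (C1) $\varphi_y(\nu^i_\theta)=\nu^{t_y(i)}_{T_y(\theta)}$, for some maps $t_y:\N\to\N$ and $T_y:\Theta\to\Theta$. In particular, $0<p_{\nu^i_\theta}(y)<\infty$.
\item (C2) $\psi(\nu^i_\theta)=\nu_{\tau(\theta),\alpha^{(i,\theta)}}$, for some map $\tau:\Theta\to\Theta$ and some $\alpha^{(i,\theta)}\in S$.
\item (C2-f) Condition (C2) holds and each $\alpha^{(i,\theta)}$ has finite support.
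\end{itemize}
In [CG] it is also assumed that the maps are measurable, that $t_y$ is injective and, in (C2-f), that the largest point of the support of $\alpha^{(i,\theta)}$ is a nondecreasing function $L(i)$ of $i$ alone. We shall not use these assumptions.

\begin{theo}\label{th}
Let $\nu=\nu_{\theta,\alpha}\in\bar{\cal F}$.
\begin{enumerate}
\item Under (C1)-(C2), $\psi(\nu)=\nu_{\tau(\theta),\bar\alpha}$ and, for every $y$ with $p_\nu(y)<\infty$, $\varphi_y(\nu)=\nu_{T_y(\theta),\hat\alpha}$. Here $\bar\alpha,\hat\alpha\in S$ are given by
\begin{equation}\label{weights}
\bar\alpha_j=\sum_{i\ge0}\alpha_i\,\alpha^{(i,\theta)}_j,\qquad
\hat\alpha_j=\frac{1}{p_\nu(y)}\sum_{i:\,t_y(i)=j}\alpha_i\,p_{\nu^i_\theta}(y).
\end{equation}
\item Under (C1)-(C2-f), if $\alpha$ has finite support, then $\psi(\nu)\in\bar{\cal F}_f$ and $\varphi_y(\nu)\in\bar{\cal F}_f$ for every $y$.
\end{enumerate}
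\end{theo}

\begin{proof}
Each operator sends $\nu$ to $\nu K$ divided by its mass, for a nonnegative kernel $K$, and each condition reads $\nu^i_\theta K=\nu_{\theta',m_i}$ with $\theta'$ independent of $i$:
$$
\begin{array}{c|ccc}
 & K(x,\cdot) & \theta' & m_i\\ \hline
\varphi_y & f_x(y)\,\delta_x & T_y(\theta) & p_{\nu^i_\theta}(y)\,e_{t_y(i)}\\[2pt]
\psi & P(x,\cdot) & \tau(\theta) & \alpha^{(i,\theta)}
\end{array}
$$
By Tonelli's theorem,
\begin{equation}\label{gen}
\nu_{\theta,\alpha}K=\nu_{\theta',c},\qquad c=\sum_{i\ge0}\alpha_i\,m_i .
\end{equation}
The mass is $p_\nu(y)=\sum_i\alpha_ip_{\nu^i_\theta}(y)>0$ in the first case and $1$ in the second. Dividing by it gives (\ref{weights}). If $\alpha$ and all the $m_i$ have finite support, then $c$ is a finite sum of finitely supported sequences, so it has finite support and finite mass.
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
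\item Under the additional assumptions of [CG], (\ref{weights}) reduces to the formulae given there. The sum defining $\hat\alpha_j$ has at most one term, with index $t_y^{-1}(j)$. In the sum defining $\bar\alpha_j$, only the indices $i$ with $L(i)\ge j$ contribute.
\item The proviso $p_\nu(y)<\infty$ only says that $\varphi_y(\nu)$ is defined, and it is implicit in [CG]. It holds for almost every $y$, because $p_\nu$ is a density. It holds for every $y$ in the models below, where $f_x(y)$ is bounded in $x$. In general it cannot be dropped. Take ${\cal X}=\N$, $\nu^i_\theta=\delta_i$, $P(i,\cdot)=\delta_i$, $f_i$ the ${\cal N}(0,4^{-i})$ density and $\alpha_i=2^{-i-1}$. Then (C1)-(C2-f) hold, but $p_\nu(0)=\infty$.
\end{enumerate}

\section{The Kalman model with polynomial weights.}\label{kalman}

Let $g(\cdot\,;m,v)$ denote the ${\cal N}(m,v)$ density. The model is
$$
P(x,dx')=g(x';ax,\beta^2)\,dx',\qquad f_x(y)=g(y;hx,\gamma^2),\qquad \beta,\gamma>0.
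$$
For $\theta=(\mu,m,v)\in\R^2\times(0,\infty)$, the components are
$$
\nu^i_\theta(dx)=\frac{(x+\mu)^{2i}}{c_i(\theta)}\,g(x;m,v)\,dx,\qquad
c_i(\theta)=\E(\mu+m+\sqrt v\,Z)^{2i},
$$
where $Z$ is standard Gaussian. Set
$$
\bar m=am,\qquad \bar v=\beta^2+a^2v,\qquad \kappa=av/\bar v,\qquad w=v\beta^2/\bar v .
$$
Both conditions come from the usual Gaussian regression formula, which holds for all $x,x'$:
\begin{equation}\label{regr}
g(x;m,v)\,g(x';ax,\beta^2)=g(x';\bar m,\bar v)\,g\big(x;m+\kappa(x'-\bar m),w\big).
\end{equation}

\begin{prop}\label{kal}
\begin{enumerate}
\item Condition (C1) holds with $t_y(i)=i$ and
$$
T_y(\theta)=\Big(\mu,\ \frac{m\gamma^2+hvy}{\gamma^2+h^2v},\ \frac{v\gamma^2}{\gamma^2+h^2v}\Big),\qquad
p_{\nu^i_\theta}(y)=g(y;hm,\gamma^2+h^2v)\,\frac{c_i(T_y(\theta))}{c_i(\theta)} .
$$
\item Condition (C2-f) holds. If $a\ne0$, then $\tau(\theta)=(\bar\mu,\bar m,\bar v)$ with $\bar\mu=(m+\mu)/\kappa-\bar m$, and $\alpha^{(i,\theta)}$ is carried by $\{0,\ldots,i\}$, with
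$$
\alpha^{(i,\theta)}_k=\binom{2i}{2k}\kappa^{2k}\,w^{i-k}\,\E\big(Z^{2i-2k}\big)\,\frac{c_k(\tau(\theta))}{c_i(\theta)} .
$$
If $a=0$, then $\psi(\nu^i_\theta)=\nu^0_{(0,0,\beta^2)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply (\ref{regr}) by $(x+\mu)^{2i}/c_i(\theta)$. With $(h,\gamma,y)$ in place of $(a,\beta,x')$, this is the first point. For the second, the case $a=0$ is clear. If $a\neq0$, integration in $x$ shows that $\psi(\nu^i_\theta)$ has density
$$
\frac{g(x';\bar m,\bar v)}{c_i(\theta)}\;\E\big(\kappa(x'+\bar\mu)+\sqrt w\,Z\big)^{2i}.
$$
Expand the power. The odd moments of $Z$ vanish, and the remaining terms give the stated weights. These are nonnegative, and they add up to $1$ because $\psi(\nu^i_\theta)$ is a probability.
\end{proof}

\section{A radial Ornstein-Uhlenbeck signal under multiplicative noise.}\label{radial}

\subsection{The signal.}

Let $b\in\R$, $\sigma>0$ and $\delta>0$. The Cox-Ingersoll-Ross equation
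\begin{equation}\label{cir}
dR_t=(2bR_t+\delta\sigma^2)\,dt+2\sigma\sqrt{R_t}\,dW_t,\qquad R_0=r\ge 0,
\end{equation}
has a unique solution, which is nonnegative and Markov (Ikeda and Watanabe (1989, Chapter IV, Section 8)). The radial Ornstein-Uhlenbeck process of dimension $\delta$ is $X_t=\sqrt{R_t}$. For $\delta=1$, it is the absolute value of an Ornstein-Uhlenbeck process. The range considered in [CG] is $\delta\ge1$.

Fix a sampling step $\Delta>0$. Filtering $x_n=X_{n\Delta}$ is equivalent to filtering $r_n=x_n^2$, and we work with $(r_n)$. Let $P$ be its transition kernel, and set
$$
a=e^{b\Delta},\qquad \beta^2=\sigma^2\int_0^\Delta e^{2bt}\,dt .
$$
All we need to know about $P$ is the following classical formula, proved in the Appendix.

\begin{lemma}\label{lap}
For $r,s\ge0$,
\begin{equation}\label{laplace}
\int e^{-sr'}P(r,dr')=(1+2\beta^2s)^{-\delta/2}\exp\Big(-\frac{a^2s}{1+2\beta^2s}\,r\Big).
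\end{equation}
\end{lemma}

Letting $s\to\infty$ gives $P(r,\{0\})=0$, so we may take ${\cal X}=(0,\infty)$.

\subsection{The components.}

For $v>0$, let $\nu^i_v$ be the Gamma law with shape $i+\delta/2$ and scale $2v$:
\begin{equation}\label{gam}
\nu^i_v(dr)=\frac{r^{i+\delta/2-1}e^{-r/(2v)}}{\Gamma(i+\delta/2)\,(2v)^{i+\delta/2}}\,dr,\qquad
\int e^{-sr}\nu^i_v(dr)=(1+2vs)^{-i-\delta/2}.
\end{equation}
Its image under $r\mapsto\sqrt r$ is the law denoted by $\nu^{i,(\delta)}_{\sqrt v}$ in [CG].

\subsection{Prediction and updating.}

The next statement is Proposition 4.4 of [CG], written for the squared signal.

\begin{prop}\label{pred}
Let $\tau=\tau(v)=\beta^2+a^2v$ and $q=a^2v/\tau\in(0,1)$. Then
$$
\psi(\nu^i_v)=\sum_{k=0}^i\binom ik q^k(1-q)^{i-k}\,\nu^k_\tau .
$$
Hence (C2-f) holds.
\end{prop}

\begin{proof}
Put $z=(1+2\tau s)^{-1}$, so that $\nu^k_\tau$ has Laplace transform $z^{k+\delta/2}$ and $(1+2\beta^2s)z=1-q+qz$. Integrate (\ref{laplace}) against $\nu^i_v(dr)$. By (\ref{gam}), the transform of $\psi(\nu^i_v)$ is
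$$
(1+2\beta^2s)^{-\delta/2}\Big(\frac{1+2\tau s}{1+2\beta^2s}\Big)^{-i-\delta/2}
=z^{\delta/2}\,(1-q+qz)^i .
$$
Expand by the binomial formula and use the uniqueness of Laplace transforms.
\end{proof}

For the updating step, one computation serves for all the observation schemes.

\begin{prop}\label{upd}
Suppose that $f_r(y)=C\,r^{d}e^{-\ell r}$, where $C>0$, $d\in\N$ and $\ell>0$ are functions of $y$. Then (C1) holds with $t_y(i)=i+d$ and $T_y(v)=v/(1+2\ell v)$. Moreover,
\begin{equation}\label{marg}
p_{\nu^i_v}(y)=C\,\frac{\Gamma(i+d+\delta/2)}{\Gamma(i+\delta/2)}\,\frac{(2v)^d}{(1+2\ell v)^{i+d+\delta/2}} .
\end{equation}
\end{prop}

\begin{proof}
Multiplying the density in (\ref{gam}) by $r^de^{-\ell r}$ adds $d$ to the shape and $\ell$ to the rate $1/(2v)$. Comparing the normalizing constants gives (\ref{marg}).
\end{proof}

Now let $y_n=x_n/\sqrt{G_n}$, where the $G_n$ are i.i.d. exponential variables with rate $\lambda$, independent of the signal. Given $r_n=r$, the distribution function of $y_n$ is $e^{-\lambda r/y^2}$ for $y>0$. Hence $C=2\lambda/y^3$, $d=1$ and $\ell=\lambda/y^2$, and
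$$
t_y(i)=i+1,\qquad T_y(v)=\frac{vy^2}{y^2+2\lambda v},\qquad
p_{\nu^i_v}(y)=\frac{2\lambda v\,(\delta+2i)\,y^{\delta-1+2i}}{(y^2+2\lambda v)^{i+1+\delta/2}} .
$$
By Theorem \ref{th}, filters started in $\bar{\cal F}_f$ stay in $\bar{\cal F}_f$, and the largest label increases by one with each observation.

\medskip
\noindent{\bf Remarks.}
\begin{enumerate}
\item If $b<0$, the map $\tau$ fixes $v=\sigma^2/(2|b|)$. By Proposition \ref{pred} with $i=0$, the corresponding $\nu^0_v$ is stationary. So the stationary regime is covered.
\item With $z=(1+2\beta^2s)^{-1}$ and $\rho=a^2r/(2\beta^2)$, the right-hand side of (\ref{laplace}) equals $z^{\delta/2}e^{-\rho(1-z)}$. Expanding $e^{\rho z}$ gives
$$
P(r,\cdot)=\sum_{k\ge0}e^{-\rho}\frac{\rho^k}{k!}\,\nu^k_{\beta^2}.
$$
This is condition (C3) of [CG]: from a deterministic starting point, the filter enters $\bar{\cal F}$ after one step. The series for the transition density, which is the starting point in [CG], is here a by-product.
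\end{enumerate}

\section{Volatility models and Poisson counts.}\label{other}

The remaining models of [CG] have the same signal $(r_n)$, so Proposition \ref{pred} applies unchanged. Let $G$ be exponential with rate $\lambda$, and let $\varepsilon$ be a symmetric random sign independent of $G$. In the first four lines of the table, the density of $y$ follows from that of $G$ by a change of variable.
$$
\begin{array}{l|cccc}
\mbox{observation given } r & {\cal Y} & C & d & \ell\\ \hline
r/G & (0,\infty) & \lambda/y^2 & 1 & \lambda/y\\[2pt]
G/r & (0,\infty) & \lambda & 1 & \lambda y\\[2pt]
\varepsilon\sqrt{r/G} & \R\setminus\{0\} & \lambda/|y|^3 & 1 & \lambda/y^2\\[2pt]
\varepsilon\sqrt{G/r} & \R\setminus\{0\} & \lambda|y| & 1 & \lambda y^2\\[2pt]
\mbox{Poisson with mean }\lambda r & \N & \lambda^y/y! & y & \lambda
\end{array}
$$
In each case Proposition \ref{upd} gives (C1), and Theorem \ref{th} applies. Formulae (\ref{weights}) and (\ref{marg}) then yield the filters and the exact likelihood.

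\section{Concluding remarks.}\label{concl}

Proposition \ref{pred} has a simple reading in terms of the branching property of (\ref{cir}). A variable with law $\nu^i_v$ is the sum of a variable with law $\nu^0_v$ and of $i$ exponential variables, all independent. The factor $(1-q+qz)^i$ says that, during one step, each exponential summand independently disappears with probability $1-q$, and otherwise is exponential again, at the new scale. This explains why prediction never lengthens the mixture.

Identity (\ref{gen}) concerns one step at a time, so the transition kernel and the observation density may vary with $n$. For irregular sampling times, it suffices to recompute $a$ and $\beta^2$ at each step. No ergodicity has been used.

\section{Appendix}

\noindent{\em Proof of Lemma \ref{lap}.} Fix $s\ge0$. For $t,r\ge0$, define
$$
D(t)=1+2s\sigma^2\int_0^te^{2bt'}dt',\qquad
u(t)=\frac{s\,e^{2bt}}{D(t)},\qquad
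F(t,r)=D(t)^{-\delta/2}e^{-ru(t)} .
$$
Then $D'/D=2\sigma^2u$ and $u'=2bu-2\sigma^2u^2$. Therefore
$$
\partial_tF=\big(-\delta\sigma^2u-2bru+2\sigma^2ru^2\big)F
=(2br+\delta\sigma^2)\,\partial_rF+2\sigma^2r\,\partial_r^2F .
$$
By It\^o's formula and (\ref{cir}), $F(\Delta-t,R_t)$, $0\le t\le\Delta$, is a local martingale. It takes values in $[0,1]$, so it is a martingale. Equating its expectations at times $\Delta$ and $0$ gives $\E\,e^{-sR_\Delta}=F(\Delta,r)$, which is (\ref{laplace}). \qed

\end{document}
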